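# An elementary proof of the Bolognesi–Laterveer theorem on K3 surfaces with finite-dimensional motive

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bolognesi and Laterveer proved that every smooth complete intersection $f_2(x_0,\dots,x_3)=g_3(x_0,\dots,x_3)+x_4^3=0$ in $\mathbb P^4$ has finite-dimensional Chow motive. We give a one-page proof: factoring a cubic polynomial in one variable shows that each such surface is dominated by a product of two curves. In a separate supplement we extend the theorem to all K3 surfaces with a non-symplectic automorphism of order 3, including the case they left open.

## 1. Introduction

We work over $\mathbb C$, with Chow motives with rational coefficients. The motive of a smooth projective variety $X$ is $h(X)$, and $\mathbb L$ is the Lefschetz motive. A motive is *finite-dimensional* if it is a sum $M_+\oplus M_-$ with $\bigwedge^nM_+=0$ and $\operatorname{Sym}^nM_-=0$ for some $n$. Throughout, $E$ is the smooth plane cubic with affine equation
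$$E:\quad XY(X+Y)=1 .$$

**Theorem 1.** *Let $S\subset\mathbb P^4$ be any smooth complete intersection*
$$f(x_0,\dots,x_3)=0,\qquad g(x_0,\dots,x_3)+x_4^3=0,$$
*where $f$ and $g$ are homogeneous of degrees 2 and 3. Then $h(S)$ is finite-dimensional. More precisely, there are a smooth projective curve $C$ and a dominant rational map $C\times E\dashrightarrow S$, and $h(S)$ is a direct summand of $\bigl(h(C)\otimes h(E)\bigr)\oplus\mathbb L^{\oplus k}$ for some $k$.*

### Previous work

The finite-dimensionality in Theorem 1 is the main theorem of Bolognesi and Laterveer [BL, Theorem 3.1], and theirs is the only proof I know of. It relates $S^{[2]}$, for general $S$, to the Fano variety of lines of a cuspidal cubic fourfold, by a theorem of Boissière, Heckel and Sarti. It then uses:

- the motives of smooth cyclic cubic fourfolds and of their Fano varieties;
- cycles on singular cubic fivefolds;
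- the Shen–Vial decomposition of the Chow ring of $S^{[2]}$;
- operational Chow cohomology;
- two specialization arguments.

Other recent results, such as [FF], treat different families of K3 surfaces. The algebraicity of the Kuga–Satake correspondence announced in [O] concerns cohomology classes, whereas finite-dimensionality concerns rational equivalence.

### What is new

The proof below uses none of those tools, and it treats every smooth $S$ directly. The lines of a ruling of the quadric $\{f=0\}\subset\mathbb P^3$ lift to curves on $S$. The general one is a cyclic triple cover of a line, branched at three points. Three points on a line have no moduli, so the family becomes a product after a finite base change. We make this explicit by one change of variables.

The ingredients are classical. The fibration was studied by Kondō [Ko]. The passage from a product of curves to a surface it dominates is standard, and is used for other K3 surfaces in [ILP]. Garbagnati and Penegini [GP, Theorem 1.1] showed that K3 surfaces with a non-symplectic automorphism of order 3 fixing at least two curves are birational to quotients of products of curves. They also mention, without details, further families of this kind. On the surfaces of Theorem 1 the covering automorphism fixes only one curve. The contribution here is to observe that the ruling alone proves the theorem.

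The same change of variables gives a new result.

**Theorem 2.** *Every projective K3 surface with a non-symplectic automorphism of order 3 has finite-dimensional motive.*

This was known when the automorphism fixes a curve [BL, Corollary 6.1]. The remaining six-dimensional family, in which it fixes only three points, was left open in [BL, Remark 6.7].

Section 2 is the complete proof of Theorem 1. Section 3 is needed only for Theorem 2. No result of [BL] is used, and their theorems on the Kuga–Satake correspondence and on Voisin's conjecture are not treated here.

## 2. Proof of Theorem 1

We use two basic facts about motives.

* **(K)** Motives of smooth projective curves are finite-dimensional. Finite-dimensionality is preserved by direct sums, tensor products and direct summands (Kimura [Ki]).
* **(M)** Blowing up a point on a smooth projective surface adds to its motive a summand $\mathbb L$, which is itself a summand of $h(\mathbb P^1)$ (Manin [M]).

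Let $K$ be an algebraic closure of the rational function field $\mathbb C(t)$. For a smooth projective complex curve $D$, write $K(D)$ for the function field of $D\times_{\mathbb C}K$.

**Lemma 3.** *Let $F=K(u,w)$ be a field in which $u$ is transcendental over $K$ and $w^3=P(u)$, where $P\in K[u]$ is nonzero of degree at most 3. Then $F$ is $K$-isomorphic to $K(E)$ or to $K(\mathbb P^1)$.*

*Proof.* Write $P=\ell_1\ell_2\ell_3$, where the $\ell_i$ are nonzero elements of the two-dimensional vector space $K+Ku$.

Suppose first that no two of the $\ell_i$ are proportional. Then there is a relation $c_1\ell_1+c_2\ell_2+c_3\ell_3=0$ with all $c_i\in K^\times$. Scale it so that $c_1c_2c_3=-1$, and put
$$X=\frac{c_1\ell_1}{w},\qquad Y=\frac{c_2\ell_2}{w}.$$
Then
$$XY(X+Y)=-c_1c_2c_3\,\frac{\ell_1\ell_2\ell_3}{w^3}=1 .$$
Since $\ell_1,\ell_2$ form a basis of $K+Ku$, both $1/w$ and $u/w$ are $K$-linear combinations of $X$ and $Y$. Hence $F=K(X,Y)\cong K(E)$.

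Otherwise we may assume that $w^3=\ell_1^2\ell_3$. Put $z=w/\ell_1$, so that $F=K(u,z)$ and $z^3=\ell_3/\ell_1$. If $\ell_3/\ell_1$ is constant, then $z\in K$ and $F=K(u)$. If not, it is a Möbius function of $u$, and $F=K(z)$. ∎

**Lemma 4.** *Let $S$ be a smooth projective surface whose function field embeds over $\mathbb C$ in $K(D)$, for a smooth projective complex curve $D$. Then there are a smooth projective curve $C$ and a dominant rational map $C\times D\dashrightarrow S$. The motive $h(S)$ is a direct summand of $\bigl(h(C)\otimes h(D)\bigr)\oplus\mathbb L^{\oplus k}$ for some $k$, and is finite-dimensional.*

*Proof.* The field $\mathbb C(S)$ is finitely generated, so it lies in $L(D)$ for some finite extension $L\subset K$ of $\mathbb C(t)$. Write $L=\mathbb C(C)$. Then $L(D)=\mathbb C(C\times D)$, which gives the rational map.

After $k$ point blow-ups of $C\times D$, this map becomes a morphism $\pi\colon T\to S$ of some degree $d>0$. The endomorphism $\pi_*\pi^*$ of $h(S)$ is the cycle $(\pi\times\pi)_*\Delta_T=d\,\Delta_S$. So $h(S)$ is a direct summand of $h(T)$. By (M),
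$$h(T)\cong\bigl(h(C)\otimes h(D)\bigr)\oplus\mathbb L^{\oplus k}.$$
Now apply (K). ∎

*Proof of Theorem 1.* Since $S$ is a smooth complete intersection surface, the ideal $(f,\,g+x_4^3)$ is prime. It contains no nonzero linear form. Hence no coordinate vanishes identically on $S$, and $f$ is irreducible, that is, of rank 4 or 3. After a linear change of $x_0,\dots,x_3$,
$$f=x_0x_3-x_1x_2\qquad\text{or}\qquad f=x_0x_3-x_1^2 .$$
On $S$, put $t=x_1/x_0$, $u=x_2/x_0$ and $w=x_4/x_0$. Then $x_3/x_0$ equals $tu$ or $t^2$ respectively. Thus $\mathbb C(S)=\mathbb C(t,u,w)$, with
$$w^3=-g(1,t,u,tu)\qquad\text{or}\qquad w^3=-g(1,t,u,t^2).$$
In both cases the right side is a nonzero polynomial of degree at most 3 in $u$. The functions $t,u$ are algebraically independent, because $\mathbb C(S)$ has transcendence degree 2.

Take $K$ to be the algebraic closure of $\mathbb C(t)$ inside an algebraic closure of $\mathbb C(S)$. By Lemma 3,
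$$\mathbb C(S)\subset K(u,w)\cong K(D),\qquad D=E\ \text{ or }\ D=\mathbb P^1 .$$
By Lemma 4, $S$ is dominated by $C\times D$ and $h(S)$ is finite-dimensional. Finally $D=E$, because the K3 surface $S$ has a nonzero holomorphic 2-form and $C\times\mathbb P^1$ has none. ∎

## 3. Supplement: proof of Theorem 2

Let $S$ be a projective K3 surface with an automorphism $\sigma$ of order 3 that acts on $H^{2,0}(S)$ by a primitive cube root of unity $\zeta$. We use three further known results.

* **(a)** The invariant lattice $N=H^2(S,\mathbb Z)^\sigma$ lies in $\operatorname{Pic}(S)$ and has a summand $U$ or $U(3)$. In particular it contains a nonzero class of square zero [AS, Theorem 1.4 and Table 2].
* **(b)** A primitive nef class of square zero on $S$ is the fibre class of a genus one fibration $S\to\mathbb P^1$ without multiple fibres. The associated Jacobian fibration $J\to\mathbb P^1$ is a K3 surface. Analytically locally over $\mathbb P^1$, the two fibrations are isomorphic, by isomorphisms that differ by fibrewise translations. For any affine coordinate $t$ on $\mathbb P^1$, the surface $J$ has a Weierstrass model
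$$y^2=x^3+A(t)x+B(t),\qquad \deg A\le 8,\quad \deg B\le 12,$$
and $dt\wedge dx/y$ spans $H^{2,0}(J)$. See [H, Chapters 2 and 11].
* **(c)** In the situation of (b), $h(S)\cong h(J)$ [Ka, Theorem 1.4].

We will find a $\sigma$-invariant fibration and embed $\mathbb C(J)$ in a field as in Lemma 3. Theorem 2 then follows from Lemmas 3 and 4 together with (c).

### Step 1. An invariant fibration

This is an equivariant form of the usual reflection argument. Fix an ample class $H$. By the Hodge index theorem, a nonzero class of square zero has nonzero $H$-degree. Also, two classes of nonnegative square and positive $H$-degree have nonnegative product.

By (a), we can choose $e\in N$ with $e^2=0$ and with $e\cdot H$ positive and minimal. Then $e$ is primitive. We claim that it is nef.

Suppose that $e\cdot R=-m<0$ for an irreducible curve $R$. Let $Z$ be the sum of the $n\in\{1,3\}$ distinct curves in the $\sigma$-orbit of $R$. Then $e\cdot Z=-nm<0$, so both $R^2$ and $Z^2$ are negative. By adjunction $R^2=-2$. If $n=3$, the inequality $Z^2=-6+6\,R\cdot\sigma R<0$ forces $R\cdot\sigma R=0$. So $Z^2=-2n$ in both cases.

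The class $e'=e-mZ$ lies in $N$ and satisfies $e'^2=0$ and $e'\cdot e=nm^2>0$. Hence $0<e'\cdot H<e\cdot H$, which contradicts minimality.

So $e$ is nef. By (b) it defines a genus one fibration, whose fibres are permuted by $\sigma$.

### Step 2. The equation of the Jacobian

Choose the coordinate $t$ on the base so that either $\sigma^*t=t$ or $\sigma^*t=\zeta t$. If $\sigma$ acts nontrivially on the base, this is done by placing its two fixed points at $0$ and $\infty$, and replacing $t$ by $1/t$ if necessary.

Fibrewise translations preserve $dt\wedge dx/y$. By (b), this form therefore corresponds to a holomorphic 2-form $\Omega$ on $S$. On a smooth fibre $S_t$, the 1-form $\eta_t=\Omega/dt$ has the same period lattice $\Lambda_t\subset\mathbb C$ as $dx/y$ on $J_t$. By Weierstrass uniformization, $A(t)$ and $B(t)$ are fixed constant multiples of
$$\sum_{0\ne\lambda\in\Lambda_t}\lambda^{-4}\qquad\text{and}\qquad\sum_{0\ne\lambda\in\Lambda_t}\lambda^{-6},$$
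respectively.

If $\sigma^*t=t$, then $\sigma^*\eta_t=\zeta\eta_t$. So $\zeta\Lambda_t=\Lambda_t$, and $A=0$. The equation of $J$ becomes $x^3=y^2-B(t)$. Lemma 3 applies with $(u,w)=(y,x)$, and this case is finished.

If $\sigma^*t=\zeta t$, then $\sigma^*\eta_{\zeta t}=\eta_t$. So $\Lambda_{\zeta t}=\Lambda_t$, and $A$ and $B$ are polynomials in $t^3$. The equation of $J$ becomes
$$y^2=x^3+a(t^3)\,x+b(t^3),\qquad \deg a\le2,\quad\deg b\le4. \tag{1}$$

### Step 3. The surfaces (1)

We count coefficients, as in the proof of Tsen's theorem. Choose $p_0\in\mathbb C$ such that the curve
$$\Gamma:\quad y^2=x^3+a(p_0)x+b(p_0)$$
is smooth. Let $q_0$ be an indeterminate, and now let $K$ be an algebraic closure of $\mathbb C(q_0)$. Choose $r_0\in K$ with $(q_0,r_0)\in\Gamma(K)$.

We look for polynomials $p,q,r\in K[u]$, of degrees at most $3,4,6$ and with constant terms $p_0,q_0,r_0$, such that
$$r^2=q^3+a(p)\,q+b(p). \tag{2}$$
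There are $3+4+6=13$ unknown coefficients. The two sides of (2) have degree at most 12 and equal constant terms, so (2) amounts to 12 equations.

The solution set in $\mathbb A^{13}_K$ contains the origin. By Krull's height theorem it has dimension at least 1. Hence there is a solution in which $p,q,r$ are not all constant. In this solution $p$ is nonconstant. Otherwise $(q,r)$ would be a nonconstant map from $\mathbb A^1_K$ to the genus one curve $\Gamma_K$.

The elements $p,q\in K[u]$ are algebraically independent over $\mathbb C$. Indeed, suppose that $G(p,q)=0$ with $G\in\mathbb C[s,x]$ irreducible. Setting $u=0$ gives $G(p_0,q_0)=0$. Since $q_0$ is transcendental over $\mathbb C$, the polynomial $s-p_0$ divides $G$. So $G$ is a constant multiple of $s-p_0$, and $p=p_0$, a contradiction.

Let $w$ be a cube root of $p(u)$ in an algebraic closure of $K(u)$. By (2), the substitution
$$(t,x,y)\longmapsto(w,q,r)$$
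defines a $\mathbb C$-algebra homomorphism from the coordinate ring of the integral surface (1) to $K(u,w)$. Its image has transcendence degree 2 over $\mathbb C$, so it is injective. Thus $\mathbb C(J)$ embeds in $K(u,w)$, where $w^3=p(u)$ and $1\le\deg p\le3$. This is a field as in Lemma 3, and Theorem 2 is proved. ∎
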